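\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\conv}{conv}

\title[Linear pulling triangulations and flagness]{Linear pulling triangulations of hypergraphic polytopes and flagness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Backman and Santos construct quadratic triangulations of unimodular zonotopes by pulling the vertices of a cubical tiling in the order given by a linear functional. They ask whether this construction succeeds for every Minkowski sum of standard simplices, if the functional, or both the functional and the mixed subdivision, are chosen well. We answer both questions in the negative, with an explicit sum of seven simplices. We also show that minimal nonfaces of any prescribed size can be unavoidable, even when all of the summands are triangles.
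\end{abstract}
\maketitle

\section{Introduction}

A triangulation of a lattice polytope is \emph{flag} if all of its minimal nonfaces have two vertices, and \emph{quadratic} if it is regular, unimodular, and flag. A quadratic triangulation gives a quadratic Gr\"obner basis for the toric ideal of the polytope \cite[Chapter~8]{Sturmfels96}. Integral generalized permutahedra have regular unimodular triangulations \cite{BackmanLiu25}, but need not have quadratic ones \cite{BCLLM, DFMR}. Backman and Santos recently constructed quadratic triangulations of all unimodular zonotopes, and hence of all graphical zonotopes \cite{BackmanSantos}. Their construction makes sense for a larger class of generalized permutahedra, as we now recall.

Let $V$ be a finite set. For a nonempty subset $A \subset V$, write $\Delta_A = \conv\{e_a \ | \ a \in A\}$ for the corresponding standard simplex in $\R^V$. A \emph{hypergraph} on $V$ is a sequence $H = (A_1, \ldots, A_m)$ of nonempty subsets, and its \emph{hypergraphic polytope} is the Minkowski sum
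\[
P_H = \Delta_{A_1} + \cdots + \Delta_{A_m}.
\]
Let $\cS$ be a fine mixed subdivision of $P_H$, and let $w$ be a linear functional that takes distinct values on the vertices of $\cS$. Pulling these vertices in increasing order of $w$ refines $\cS$ to a unimodular triangulation, called a \emph{linear pulling triangulation}. It is regular when $\cS$ is regular \cite[Theorem~4.4]{BackmanSantos}, and it is flag when the summands are segments \cite[Theorem~3.1]{BackmanSantos}.

For summands of higher dimension, Backman and Santos give examples where a particular functional leads to a triangulation that is not flag. They then ask the following \cite[Questions~1.2(1) and (2)]{BackmanSantos}.
\begin{enumerate}
\item Given a regular fine mixed subdivision $\cS$ of $P_H$, can $w$ be chosen so that the linear pulling triangulation is flag?
\item Given $P_H$, can a regular fine mixed subdivision $\cS$ and a functional $w$ be chosen so that the linear pulling triangulation is flag?
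\end{enumerate}
We show that both answers are negative.

Let $H_n$ be the hypergraph whose ground set is the set of edges of the complete graph $K_n$, and whose $j$th member is the set of edges containing the vertex $j$. Then $P_{H_7}$ is a sum of seven $5$-dimensional simplices, and has dimension $20$.

\begin{thm} \label{thm:K7}
No linear pulling triangulation of any fine mixed subdivision of $P_{H_7}$ is flag.
\end{thm}

The failure can be arbitrarily severe, and it begins as soon as the summands are allowed to have dimension two.

\begin{thm} \label{thm:triangles}
For each $k \geq 3$, there is a hypergraph $H$, all of whose members have three elements, such that every linear pulling triangulation of every fine mixed subdivision of $P_H$ has a minimal nonface with $k$ vertices.
\end{thm}

Together with \cite[Theorem~3.1]{BackmanSantos}, this determines how far the construction extends in terms of the dimensions of the summands.

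\begin{cor}
For an integer $s \geq 1$, the following are equivalent:
\begin{enumerate}
\item For every sum of standard simplices of dimension at most $s$, all linear pulling triangulations of all fine mixed subdivisions are flag.
\item For every such sum, some linear pulling triangulation of some fine mixed subdivision is flag.
\item $s = 1$.
\end{enumerate}
\end{cor}

\begin{remark}
The toric ring of $P_H$ is Koszul \cite[Theorem~3.5]{Conca07}, so its ideal is generated by quadrics. The Stanley--Reisner ideal of a regular unimodular triangulation is an initial ideal of this toric ideal \cite[Theorem~8.3 and Corollary~8.9]{Sturmfels96}. For $H$ as in Theorem~\ref{thm:triangles}, every reduced Gr\"obner basis that comes from linear pulling of a regular fine mixed subdivision therefore has an element of degree $k$.
\end{remark}

A linear pulling triangulation depends on $w$ only through the orders that $w$ induces on the sets $A_j$. One might try to repair the construction by ordering each $A_j$ independently. We call the resulting triangulations \emph{staircase refinements}; see Section~\ref{sec:staircase}. This extra freedom does not suffice.

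\begin{thm} \label{thm:orders}
If $k \geq 3$ and $n \geq 12k^2 + 2$, then every staircase refinement of every fine mixed subdivision of $P_{H_n}$ has a minimal nonface with $k$ vertices.
\end{thm}

All three theorems rest on Proposition~\ref{prop:cycle}, which decides flagness when the incidence graph of $H$ has just one cycle. It extends the calculations of Backman and Santos for two hypergraphs with three members \cite[Proposition~4.9 and Example~4.10]{BackmanSantos}. In the second of these, a single order is bad for both mixed subdivisions. Our polytopes have a face with this property for every choice of orders.

\begin{remark}
Backman and Santos also ask whether every hypergraphic polytope has a quadratic triangulation of some kind \cite[Question~1.2(3)]{BackmanSantos}. Our results do not decide that question, since a triangulation need not be a staircase refinement.
\end{remark}

\section{Staircase refinements and faces} \label{sec:staircase}

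We begin by describing mixed subdivisions in combinatorial terms. An \emph{incidence} of $H$ is a pair $(a,j)$ with $a \in A_j$. The incidences are the edges of a bipartite graph $G_H$, the \emph{incidence graph}. We also identify them with the vertices of the polytope
\[
Q_H = \conv\{ (e_a, e_j) \ | \ a \in A_j \} \subset \R^V \times \R^m.
\]

We use the Cayley trick, in the following form \cite{HRS00}, \cite[Section~14]{Postnikov09}. Fine mixed subdivisions $\cS$ of $P_H$ correspond bijectively to triangulations $\cT$ of $Q_H$ with no new vertices. The cells of $\cS$ are the sums $\Delta_{B_1} + \cdots + \Delta_{B_m}$, where the $B_j \subset A_j$ are nonempty and $\{(a,j) \ | \ a \in B_j\}$ is a face of $\cT$. Each cell is affinely isomorphic to the product of its summands, and the correspondence between cells and such faces of $\cT$ is an isomorphism of posets.

In particular, each vertex of $\cS$ has a unique label $v = (v(1), \ldots, v(m))$ in $A_1 \times \cdots \times A_m$, and we identify the vertex with its label. We say that a tuple $v$ \emph{uses} the incidences $(v(j), j)$. A tuple is a vertex of $\cS$ if and only if the incidences that it uses form a face of $\cT$. Similarly, several vertices lie in a common cell if and only if the incidences that they use, taken together, form a face of $\cT$.

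Now choose a total order on each $A_j$, and give $A_1 \times \cdots \times A_m$ the product order. The \emph{staircase refinement} of $\cS$ is the triangulation whose faces are the chains of vertices that lie in a common cell. It restricts to the usual staircase triangulation on each cell. The linear pulling triangulation given by $w$ is the staircase refinement in which each $A_j$ is ordered by the values $w(e_a)$ \cite[Lemmas~2.15 and 4.7]{BackmanSantos}. These values are distinct on $A_j$, because the incidences $(a,j)$ with $j$ fixed span a simplicial face of $Q_H$, and so $\Delta_{A_j}$ is a summand of some cell. Breaking any other ties arbitrarily, we see that every linear pulling triangulation is a staircase refinement whose orders are restricted from one total order on $V$.

For $u \in \R^V$, let $A_j^u$ be the set of elements of $A_j$ at which $u$ is largest, and set $H^u = (A_1^u, \ldots, A_m^u)$. Then $P_{H^u}$ is the face of $P_H$ on which $u$ is maximized.

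\begin{lem} \label{lem:face}
Let $\cS$ be a fine mixed subdivision of $P_H$, and fix orders on the sets $A_j$. Then $\cS$ restricts to a fine mixed subdivision $\cS^u$ of $P_{H^u}$. Every minimal nonface of the staircase refinement of $\cS^u$, for the restricted orders, is a minimal nonface of the staircase refinement of $\cS$.
\end{lem}

\begin{proof}
The function $(a,j) \mapsto u_a - \max_{b \in A_j} u_b$ is the restriction of a linear functional on $\R^V \times \R^m$. It is nonpositive on the incidences of $H$, and vanishes exactly on those of $H^u$. Hence $Q_{H^u}$ is a face of $Q_H$, and $\cT$ restricts to a triangulation of it. Let $\cS^u$ be the corresponding fine mixed subdivision.

A set of tuples in $A_1^u \times \cdots \times A_m^u$ is a face of either staircase refinement if and only if it is a chain and the incidences that it uses form a face of $\cT$. Therefore the refinement of $\cS^u$ is an induced subcomplex of the refinement of $\cS$, which proves the second claim.
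\end{proof}

\section{Hypergraphs with one cycle}

In this section, we assume that $G_H$ has exactly one cycle. Its edges fall alternately into two sets, which we call the \emph{sides} of the cycle. The following description of the triangulations of a configuration with one circuit is standard, and we include the short proof.

\begin{lem} \label{lem:circuit}
For each triangulation $\cT$ of $Q_H$, there is a side $C$ such that the faces of $\cT$ are exactly the sets of incidences that do not contain $C$.
\end{lem}

\begin{proof}
A linear relation among the points $(e_a, e_j)$ is a weighting of the edges of $G_H$ with sum zero at each node. Every such weighting is a multiple of the one that is $1$ on one side, $-1$ on the other, and $0$ elsewhere. In particular, the two sides have the same barycenter, so one of them, say $C$, is not a face of $\cT$.

Let $X$ be a nonempty set of incidences that does not contain $C$, and let $x$ be its barycenter. We can also write $x$ as a convex combination whose support is a face $Y$ of $\cT$. These two combinations differ by a multiple of the relation above, so their coefficients on $C$ differ by a constant. In each combination the smallest coefficient on $C$ is zero, because neither $X$ nor $Y$ contains $C$. The constant is therefore zero, and $X = Y$.
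\end{proof}

After renumbering, we may assume that the cycle passes through $A_1, \ldots, A_\ell$ and no other members of $H$. Each of these sets has at least two elements, and each side has the form
\[
C = \{ (c_1, 1), \ldots, (c_\ell, \ell) \}.
\]
Fix orders on the sets $A_j$. Say that $(c_j, j)$ is \emph{low} if $c_j$ is the smallest element of $A_j$, \emph{high} if it is the largest, and \emph{inner} otherwise. Define
\[
\kappa(C) = r + \epsilon_- + \epsilon_+,
\]
where $r$ is the number of inner incidences in $C$. Here $\epsilon_-$ is $1$ if $C$ contains a low incidence and $0$ otherwise, and $\epsilon_+$ is defined in the same way for high incidences.

\begin{prop} \label{prop:cycle}
Let $\cS$ be a fine mixed subdivision of $P_H$, and let $C$ be the side given by Lemma~\ref{lem:circuit}. If $\kappa(C) \leq 2$, then the staircase refinement of $\cS$ is flag. If $\kappa(C) \geq 3$, then its largest minimal nonfaces have exactly $\kappa(C)$ vertices.
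\end{prop}

\begin{proof}
For the upper bound, we argue as in the proof of \cite[Proposition~4.11]{BackmanSantos}. Consider a minimal nonface with $k \geq 3$ vertices. Any two of them span an edge, so they form a chain $v_1 < \cdots < v_k$. This chain lies in no cell, while each proper subchain does. Hence every incidence in $C$ is used, and each $v_t$ uses an incidence in $C$ that none of the others uses. If $v_t$ uses a low incidence then so does $v_1$, and if it uses a high incidence then so does $v_k$. The $k$ incidences just found therefore include at most one that is low and at most one that is high, so $k \leq \kappa(C)$.

Now suppose $k = \kappa(C) \geq 3$. We must construct a minimal nonface with $k$ vertices. Define a surjection $\tau \colon \{1, \ldots, \ell\} \to \{1, \ldots, k\}$ by sending the indices of the low incidences to $1$, the indices of the high incidences to $k$, and the indices of the inner incidences bijectively to the $r$ values not yet taken. For $1 \leq t \leq k$ and $1 \leq j \leq \ell$, set
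\[
v_t(j) = \left\{
\begin{array}{ll}
\min A_j & \mbox{ if } t < \tau(j), \\
c_j & \mbox{ if } t = \tau(j), \\
\max A_j & \mbox{ if } t > \tau(j).
\end{array}
\right.
\]
For $j > \ell$, set $v_t(j) = \min A_j$. Then $v_1 \leq \cdots \leq v_k$.

The first case of the definition never occurs when $(c_j,j)$ is low, and the third never occurs when it is high. Thus $v_t$ uses $(c_j, j)$ if and only if $t = \tau(j)$. Since $\tau$ is surjective, the tuples $v_t$ are distinct, and every proper subset of $\{v_1, \ldots, v_k\}$ leaves some incidence in $C$ unused. By Lemma~\ref{lem:circuit}, each $v_t$ is a vertex of $\cS$ and each proper subset is a face of the staircase refinement. The full set uses all of $C$, so it is not a face.
\end{proof}

Combining Lemma~\ref{lem:face} and Proposition~\ref{prop:cycle} gives an obstruction for arbitrary hypergraphs that does not depend on the mixed subdivision.

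\begin{cor} \label{cor:obstruction}
Let $H$ be any hypergraph, with an order on each member, and let $k \geq 3$. Suppose there is some $u \in \R^V$ such that $G_{H^u}$ has exactly one cycle, and $\kappa(C) = k$ for both of its sides, with respect to the restricted orders on the sets $A_j^u$. Then the staircase refinement of every fine mixed subdivision of $P_H$ has a minimal nonface with $k$ vertices.
\end{cor}

\noindent In each application, all members of $H^u$ away from the cycle will be singletons. These are leaves of the incidence graph, so they create no further cycles.

\section{An example with seven summands}

We now apply Corollary~\ref{cor:obstruction} to $H_7$, using a triangle in $K_7$ as the cycle.

\begin{proof}[Proof of Theorem~\ref{thm:K7}]
Fix a total order on the edges of $K_7$. By a \emph{corner} we mean a vertex $j$ together with an unordered pair of distinct edges in $A_j$. Each corner lies in a unique triangle of $K_7$.

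At each vertex $j$, there are $\binom{6}{2} - \binom{4}{2} = 9$ corners that involve $\min A_j$ or $\max A_j$. This gives $63$ such corners in total. On the other hand, each of the $35$ triangles has two corners that involve its middle edge, with respect to the order, and this gives $70$ corners. We can therefore choose a corner $(j, \{x, y\})$ of the second kind that is not of the first kind. Write $x = ij$ and $y = i'j$, and let $z = ii'$ be the third edge of the triangle. Then $x$ and $y$ lie strictly between $\min A_j$ and $\max A_j$, and $z$ is either greater than both $x$ and $y$ or less than both.

Let $U = \{x, y, z, \min A_j, \max A_j\}$. Choose $u$ to vanish on $U$ and to take distinct negative values on the other edges. The edges $\min A_j$ and $\max A_j$ join $j$ to two distinct vertices outside the triangle. Hence
\[
A_j^u = \{\min A_j, x, y, \max A_j\}, \qquad A_i^u = \{x, z\}, \qquad A_{i'}^u = \{y, z\},
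\]
and the other four members of $H_7^u$ are singletons. The incidence graph has one cycle, with sides
\[
\{ (x,j), (z,i), (y,i') \} \quad \mbox{ and } \quad \{ (y,j), (z,i'), (x,i) \}.
\]
On each side, the first incidence is inner. Of the other two, one is low and one is high, by the position of $z$. So $\kappa = 3$ for both sides, and Corollary~\ref{cor:obstruction} gives a minimal nonface with three vertices.
\end{proof}

\section{Sums of triangles}

To prove Theorem~\ref{thm:triangles}, we first give one ordered hypergraph for which both sides of the cycle have large $\kappa$.

\begin{ex} \label{ex:pattern}
Fix $k \geq 3$, and set $s = k-2$ and $\ell = 2s+1$. Let $H_0$ be the hypergraph on $V_0 = \{x_1, \ldots, x_\ell, y_1, \ldots, y_\ell\}$ with members
\[
A_j = \{ x_j, x_{j+1}, y_j \}, \qquad 1 \leq j \leq \ell,
\]
where $x_{\ell+1} = x_1$. Its incidence graph has one cycle, whose sides are $C = \{(x_j, j)\}_j$ and $C' = \{(x_{j+1}, j)\}_j$. Order $V_0$ by
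\[
y_1 < \cdots < y_s < x_1 < y_\ell < x_2 < \cdots < x_\ell < y_{s+1} < \cdots < y_{2s}.
\]
The incidences on the cycle then have the following types.
\[
\begin{array}{c|ccc}
 & 1 \leq j \leq s & s < j \leq 2s & j = \ell \\ \hline
(x_j, j) & \mbox{inner} & \mbox{low} & \mbox{high} \\
(x_{j+1}, j) & \mbox{high} & \mbox{inner} & \mbox{low}
\end{array}
\]
Therefore $\kappa(C) = \kappa(C') = s + 2 = k$.
\end{ex}

We force this order to appear by placing many copies of $H_0$ at random. This is the method that Ne\v{s}et\v{r}il and R\"odl used to prove the ordering property for graphs and hypergraphs \cite{NesetrilRodl78}.

\begin{proof}[Proof of Theorem~\ref{thm:triangles}]
Keep the notation of Example~\ref{ex:pattern}, and let $N = 2\ell$. For a prime $p \geq N$, set $V = \{1, \ldots, N\} \times \F_p$, and consider the $p^2$ subsets
\[
U_{\alpha\beta} = \{ (i, \alpha + \beta i) \ | \ 1 \leq i \leq N \}, \qquad \alpha, \beta \in \F_p.
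\]
Each has $N$ elements, and any two have at most one element in common. Choose bijections $\phi_{\alpha\beta} \colon V_0 \to U_{\alpha\beta}$ independently and uniformly at random.

For a fixed total order on $V$, each $\phi_{\alpha\beta}$ is order preserving with probability $1/N!$. The probability that there is a total order on $V$ for which none of them is order preserving is therefore at most
\[
(Np)! \, \Big(1 - \frac{1}{N!}\Big)^{p^2} \leq \exp\Big( Np \log (Np) - \frac{p^2}{N!} \Big).
\]
This is less than $1$ when $p$ is large. So we may fix $p$ and the bijections in such a way that, for every total order on $V$, some $\phi_{\alpha\beta}$ is order preserving. Let $H$ be the hypergraph on $V$ whose members are all of the sets $\phi_{\alpha\beta}(A_j)$.

Consider a linear pulling triangulation of a fine mixed subdivision of $P_H$. It is the staircase refinement given by some total order on $V$. Choose $\phi_{\alpha\beta}$ that is order preserving, and choose $u$ to vanish on $U_{\alpha\beta}$ and to take distinct positive values elsewhere. The members $\phi_{\alpha\beta}(A_j)$ are unchanged in $H^u$. Every other member has an element outside $U_{\alpha\beta}$, and so becomes a singleton. Thus $H^u$ consists of singletons and a copy of $H_0$, ordered as in Example~\ref{ex:pattern}. Corollary~\ref{cor:obstruction} now gives a minimal nonface with $k$ vertices.
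\end{proof}

\section{Independent orders on the summands}

Finally, we allow each member of $H_n$ to have its own order, and find a cycle on which every incidence is inner.

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
Fix an order on each $A_j$. Say that an edge in $A_j$ is \emph{extreme at $j$} if it is among the $3k$ smallest or the $3k$ largest elements of $A_j$. Choose a sequence $j_1, \ldots, j_k$ of distinct vertices of $K_n$ uniformly at random, and consider the $k$-cycle $\Gamma$ that visits them in this order. Given $j_t$, each of the two edges of $\Gamma$ at $j_t$ is uniformly distributed in $A_{j_t}$. The probability that some edge of $\Gamma$ is extreme at one of its endpoints is therefore at most
\[
2k \cdot \frac{6k}{n-1} < 1.
\]
Fix $\Gamma$ for which this does not happen.

For each $t$, we choose edges $a_t$ and $b_t$ in $A_{j_t}$, with $a_t$ among the $3k$ smallest and $b_t$ among the $3k$ largest. We do this so that the other endpoints of these $2k$ edges are distinct and do not lie on $\Gamma$. The edges can be chosen one at a time, because at each step there are $3k$ candidates and at most $(k-1) + (2k-1)$ excluded endpoints.

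Let $U$ consist of the edges of $\Gamma$ and all of the $a_t$ and $b_t$. Choose $u$ to vanish on $U$ and to take distinct negative values on the other edges. Then $A_{j_t}^u$ consists of $a_t$, $b_t$, and the two edges of $\Gamma$ at $j_t$, and these last two lie strictly between $a_t$ and $b_t$. A vertex $j$ that is not on $\Gamma$ lies on at most one edge in $U$, so $A_j^u$ is a singleton. The incidence graph of $H_n^u$ therefore has exactly one cycle, and each of its sides consists of $k$ inner incidences. Hence $\kappa = k$ for both sides, and Corollary~\ref{cor:obstruction} completes the proof.
\end{proof}

\end{document}
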